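# A short proof of equivariant affineness in elliptic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Linskens and Tokic proved that quasi-coherent sheaves on the Gepner–Meier stack $E_G$ are modules over genuine $G$-equivariant elliptic cohomology, when $G$ is a product of unitary, special unitary and symplectic groups. We give a short proof for the same groups over an arbitrary base. Equivariant global sections are conservative by restriction to subtori, and they preserve colimits by a rank count using Riemann–Roch. We never identify $E_G$ or use that it is a scheme.

## 1. Introduction

Call a compact Lie group *classical* if it is isomorphic to a finite product of groups $U(n)$, $SU(n)$ and $Sp(n)$. Let $G$ be classical, and let $E$ be an oriented elliptic curve over a spectral stack $M$. Gepner and Meier construct a stack $E_G$ over $M$ and a colimit-preserving symmetric monoidal functor
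$$\Phi_G\colon \mathrm{Sp}_G\to \mathrm{QCoh}(E_G)$$
on genuine $G$-spectra. Let $\underline\Gamma_G$ be its right adjoint. Together with pullback along $E_G\to M$, the functor $\Phi_G$ defines
$$\Phi^M\colon \mathrm{QCoh}(M)\otimes \mathrm{Sp}_G\to \mathrm{QCoh}(E_G).$$
The right adjoint $\Psi^M$ of $\Phi^M$ is the *equivariant pushforward*. We prove the two main theorems of Davies, Linskens and Tokic [DLT, Theorems A and B].

**Theorem A.** *Let $E$ be the universal oriented elliptic curve over $M^{\mathrm{or}}_{\mathrm{Ell}}$, let $G$ be classical, and put $\mathrm{TMF}_G=\underline\Gamma_G(\mathcal O)$. Then $\underline\Gamma_G$ induces a symmetric monoidal equivalence*
$$\mathrm{QCoh}(E_G)\simeq \mathrm{Mod}_{\mathrm{TMF}_G}(\mathrm{Sp}_G).$$

**Theorem B.** *Let $E$ be an oriented elliptic curve over any stack $M$, and let $G$ be classical. Then $\Psi^M$ induces a symmetric monoidal equivalence*
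$$\mathrm{QCoh}(E_G)\simeq \mathrm{Mod}_{\Psi^M(\mathcal O)}\big(\mathrm{QCoh}(M)\otimes\mathrm{Sp}_G\big).$$

### Previous results

For the trivial group, Theorem A is due to Mathew and Meier [MM]. Greenlees [Gr] proved a rational analogue for $U(1)$. There are analogues for equivariant $K$-theory [MNN] and for tempered cohomology of finite abelian groups [GLP]. For a torus $T$, Konovalov and Prikhodko [KP] identify $\mathrm{QCoh}(E_T)$ with a category of tempered local systems.

The only earlier proof of Theorems A and B that I know is that of [DLT]. It starts from Gepner and Meier's representability theorem: over a strictly even-periodic Noetherian ring, $E_G$ is a spectral scheme whose underlying scheme is a Weyl group quotient. It then inducts along $U(n)\subset U(n+1)$ and the two other families. Each step compares two recollements by a comonadic argument, using nonconnective Cartier divisors and the geometry of Hilbert schemes. Products are handled by a Künneth theorem for perfect stacks, and general bases by further descent and base-change theorems.

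### What is new

The statements are those of [DLT], and the contribution is the proof. By Barr–Beck, the task over an affine base is to show that $\underline\Gamma_G$ is conservative and preserves colimits.

1. **Conservativity.** A sheaf on $E^r$ is zero if its restrictions to the coordinate subproducts have no derived global sections (Lemma 1). Restriction to a maximal torus then handles all classical groups at once, including products.
2. **Colimits.** Using Riemann–Roch on $E$, we construct a map on $E_G$ from an invertible sheaf to a vector bundle of rank at least two, with compact cofibre. This forces $\mathcal O$ to be compact (Proposition 4), and it removes the need for the representability theorem.

Neither step needs a hypothesis on the base ring, so one passage to the limit gives Theorem B. Sections 4 and 5 replace results that [DLT] imports from Gepner and Meier. The counterpart of the argument carried out in [DLT] itself is just Lemma 1 and Section 6.

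Several ideas are borrowed. The Barr–Beck strategy follows [MM, MNN]. Lemma 1 is a variant of the usual argument that powers of an ample line bundle generate [Ne], and the affineness of $E\smallsetminus e$ is also used in [DLT]. Descent to the maximal torus is central to Gepner and Meier's construction. The cofibre sequence in Section 5 comes from viewing a projective bundle as a divisor [GKV], and it is a spectral version of the sequence defining secant bundles [Sc].

## 2. Conventions and inputs

Rings are $\mathbb E_\infty$-rings, not necessarily connective. As in [DLT], stacks are fpqc sheaves that are small colimits of affines. Colimits of stacks are universal, and $\mathrm{QCoh}$ takes them to limits. We write $\Gamma$ for the spectrum of global sections and $e$ for the zero section of $E$. A sheaf *vanishes on* $Y$ if its pullback to $Y$ is zero.

### 2.1. The Gepner–Meier construction

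We take as given the construction of the objects in the theorems, with the formal properties below. For abelian groups, see [GM, GLP]. For nonabelian groups the construction belongs to the forthcoming paper [GM2] and is recalled in [DLT, §3]. The statements of Theorems A and B already depend on it.

**(C1) The stacks.** There is a functor $[Z/G]\mapsto E[Z/G]$ from global quotients of finite $G$-complexes to stacks over $M$. It preserves finite products and commutes with base change in $M$. One writes $\mathbf BG=[*/G]$ and $E_G=E[*/G]$. Conjugate homomorphisms induce homotopic maps, and $E_A=\mathrm{Hom}(\widehat A,E)$ for abelian $A$.

For $G$ abelian or classical, $E[Z/G]\to E_G$ is affine. For $Z=G/H$ this is the map $E_H\to E_G$. The pushforward of the structure sheaf of $E[Z/G]$ is denoted $\mathcal{E}ll_G(Z)$, and $\mathcal{E}ll_G$ takes finite colimits to limits.

**(C2) The functor.** For classical $G$ there is a natural equivalence $\Phi_G(D\Sigma^\infty_+Z)\simeq\mathcal{E}ll_G(Z)$, where $D$ is Spanier–Whitehead duality. The functors $\Phi_G$ commute with base change in $M$ and with restriction along homomorphisms of classical groups. Similarly, for a character $\chi\colon A\to U(1)$ of an abelian group, with unit circle $S(\chi)$, one has $\mathcal{E}ll_A(S(\chi))\simeq\chi^*e_*\mathcal O$.

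**(C3) The definition by Kan extension.** Call an abelian compact Lie group *small* if its component group is generated by two elements. Regard global quotients as presheaves on the global orbit category of small groups. Over an affine base, $E_G$ is by definition the colimit of the stacks $E[Z/A]$ over all maps of presheaves $[Z/A]\to\mathbf BG$, with $A$ abelian and $Z$ finite.

Nothing else is taken from [GM2] or [DLT].

### 2.2. Standard facts

**(F1) Barr–Beck** [MNN, Proposition 5.29]. Let $\Phi\colon\mathcal C\to\mathcal D$ be a colimit-preserving symmetric monoidal functor of presentably symmetric monoidal stable $\infty$-categories. Suppose its right adjoint $\Psi$ satisfies:

> $(*)$ $\Psi$ is conservative, $\Psi$ preserves colimits, and the projection map $Y\otimes\Psi F\to\Psi(\Phi Y\otimes F)$ is an equivalence for all $Y$ and $F$.

Then $\Psi$ induces a symmetric monoidal equivalence $\mathcal D\simeq\mathrm{Mod}_{\Psi(1)}(\mathcal C)$. For dualizable $Y$, the projection map is automatically an equivalence.

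**(F2) Affine morphisms.** If $f\colon Y\to X$ is affine, then $f_*$ identifies $\mathrm{QCoh}(Y)$ with $f_*\mathcal O$-modules. It is conservative, preserves colimits, commutes with base change and satisfies the projection formula. In particular, $f^*F=0$ if and only if $f_*\mathcal O\otimes F=0$.

**(F3) Elliptic curves.** Let the base be $\operatorname{Spec}R$. Then $E$ is a spectral scheme, flat over $R$, and its underlying scheme $E^\heartsuit$ is an elliptic curve over $\pi_0R$. The open subscheme $E\smallsetminus e$ is affine, because its underlying scheme is.

The scheme $E^r$ has a finite affine open cover with affine intersections. For any stack $X$ over $R$, pushforward along $X\times E^r\to X$ is therefore a finite limit of pushforwards along affine maps. So it preserves colimits and commutes with base change.

A *line bundle* on a spectral scheme is a sheaf Zariski-locally equivalent to $\mathcal O$. Locally on $E^\heartsuit$, the zero section is cut out by a nonzerodivisor $t$ with quotient flat over $\pi_0R$. Tensoring with $\pi_*R$ shows that $e_*\mathcal O$ is locally the cofibre of $t\colon\mathcal O\to\mathcal O$. Thus $\mathcal O(-e)=\mathrm{fib}(\mathcal O\to e_*\mathcal O)$ is a line bundle, and its $\pi_0$ is the ideal sheaf of the zero section.

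**(F4) Mathew–Meier** [MM]. Global sections give a symmetric monoidal equivalence $\mathrm{QCoh}(M^{\mathrm{or}}_{\mathrm{Ell}})\simeq\mathrm{Mod}_{\mathrm{TMF}}$. We use this only to deduce Theorem A from Theorem B.

In Sections 3–5 the base is $\operatorname{Spec}R$, with $R$ arbitrary, and products of stacks are taken over it.

## 3. Sheaves on powers of an elliptic curve

For $I\subset\{1,\dots,r\}$, embed $E^I$ in $E^r$ by setting the other coordinates equal to $e$.

**Lemma 1.** *Let $F\in\mathrm{QCoh}(E^r)$. If $\Gamma(E^I,F|_{E^I})=0$ for every $I$, then $F=0$.*

*Proof.* We induct on $r$. The case $r=0$ holds because the base is affine.

Let $r>0$. By induction, $F$ vanishes on each of the $r$ coordinate hyperplanes $E^{r-1}\subset E^r$. By (F2) and (F3), their local equations $t_1,\dots,t_r$ act invertibly on $F$. Let $j\colon U=(E\smallsetminus e)^r\to E^r$ be the inclusion. Locally, $F\to j_*j^*F$ is the map inverting $t_1\cdots t_r$, so it is an equivalence. Hence
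$$\Gamma(U,j^*F)\simeq\Gamma(E^r,F)=0.$$
Since $U$ is affine, $j^*F=0$, and so $F=0$. ∎

**Lemma 2.**

(a) *If $N$ is a line bundle on $E$ and $\pi_0N$ has degree $d\ge1$ on every fibre, then $\Gamma(E,N)$ is a locally free $R$-module of rank $d$.*

(b) *For every stack $X$ over $R$, pushforward along $p\colon X\times E\to X$ preserves dualizable objects.*

*Proof.* (a) By classical Riemann–Roch and cohomology and base change, the cohomology of $\pi_0N$ is a projective $\pi_0R$-module $P_0$ of rank $d$, concentrated in degree zero. By flatness, $\pi_kN=\pi_kR\otimes_{\pi_0R}\pi_0N$, and this sheaf has cohomology $\pi_kR\otimes_{\pi_0R} P_0$, again in degree zero. The Čech spectral sequence of a finite affine cover gives $\pi_*\Gamma(E,N)=\pi_*R\otimes_{\pi_0R}P_0$, as required.

(b) Dualizability is tested on affines [HA, 4.6.1.11], and $p_*$ commutes with base change. Changing $R$, we may assume $X=\operatorname{Spec}R$.

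By Lemma 1 and the cofibre sequence $F(-e)\to F\to e_*e^*F$, the sheaves $\mathcal O$ and $\mathcal O(e)$ generate $\mathrm{QCoh}(E)$. So do their twists $\mathcal O(e)$ and $\mathcal O(2e)$. Since $\Gamma(E,-)$ preserves colimits, dualizable sheaves are compact. They therefore lie in the thick subcategory generated by $\mathcal O(e)$ and $\mathcal O(2e)$. Now apply (a). ∎

## 4. Restriction to a maximal torus

Gepner and Meier show that $E_T\to E_G$ is a cover. We need only the following weak form, which we derive from the definition.

**Lemma 3.** *Let $T$ be a maximal torus of a classical group $G$. Pullback along $\tau\colon E_T\to E_G$ is conservative.*

*Proof.* We first make two observations about an abelian compact Lie group $A$.

(i) *Let $Z$ be a finite $A$-complex. If $K\in\mathrm{QCoh}(E[Z/A])$ vanishes on $E_{A'}$ for every map $A/A'\to Z$, then $K=0$.*

View $K$ as an $\mathcal{E}ll_A(Z)$-module on $E_A$. On finite $A$-complexes over $Z$, the functor
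$$Z'\mapsto K\otimes_{\mathcal{E}ll_A(Z)}\mathcal{E}ll_A(Z')$$
takes finite colimits to limits and vanishes on orbits. So it vanishes on $Z$.

(ii) *If $K\in\mathrm{QCoh}(E_A)$ vanishes on $E_{A'}$ for every small $A'\subset A$, then $K=0$.*

We induct on $|\pi_0A|$. There is nothing to prove if $A$ is small. Otherwise $\widehat A$ contains a subgroup $\Lambda\cong(\mathbb Z/\ell)^3$ for some prime $\ell$. For $0\ne\chi\in\Lambda$, every isotropy group of $S(\chi)$ equals $\ker\chi$, which has fewer components than $A$. By induction and (i), $K$ vanishes on $E[S(\chi)/A]$. By (C2), this says $K\otimes\chi^*e_*\mathcal O=0$. So, locally on the spectral scheme $E_A$, the pullback $t_\chi$ along $\chi$ of an equation for $e$ acts invertibly on $K$.

A geometric point of $E_A$ gives a homomorphism $\widehat A\to E^\heartsuit(k)$. It kills some nonzero $\chi\in\Lambda$, since the $\ell$-torsion of $E^\heartsuit(k)$ has order at most $\ell^2$. Thus $\prod_{0\ne\chi\in\Lambda}t_\chi$ vanishes at every point and is locally nilpotent. As it acts invertibly, $K=0$.

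Now suppose $\tau^*F=0$. Fix a map $[Z/A]\to\mathbf BG$ as in (C3), and a map $A/A'\to Z$. If $A'$ is small, the composite $\mathbf BA'\to\mathbf BG$ comes from a homomorphism, by the Yoneda lemma. Every abelian subgroup of a classical group is conjugate into $T$, by simultaneous diagonalization over $\mathbb C$ or $\mathbb H$. Hence $F$ vanishes on $E_{A'}$. By (ii), this remains true when $A'$ is not small. By (i), $F$ vanishes on $E[Z/A]$, and (C3) gives $F=0$. ∎

## 5. The structure sheaf is compact

**Proposition 4.** *For every classical $G$, the functor $\Gamma(E_G,-)$ preserves colimits.*

*Proof.* We induct on $\dim G$. For a torus, use (F3). Otherwise $G=G_0\times G_1$, with $G_1$ classical and $G_0$ as in the table. Let $V=\mathbb C^n$ be the standard complex representation of $G_0$, viewed as a representation of $G$. Then $G$ acts transitively on the unit sphere of $V$, and the stabilizer of a complex line is $H=H_0\times G_1$.

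| $G_0$ | $n$ | $H_0$ |
|---|---|---|
| $U(m)$, $m\ge2$ | $m$ | $U(1)\times U(m-1)$ |
| $SU(m)$, $m\ge2$ | $m$ | $U(m-1)$ |
| $Sp(m)$, $m\ge1$ | $2m$ | $U(1)\times Sp(m-1)$ |

In each case $H$ is classical and $\dim H<\dim G$, so $\Gamma(E_H,-)$ preserves colimits.

**Step 1: a cofibre sequence.** Put $X=E_G$. Then $E_{G\times U(1)}=X\times E$, with projections $p$ to $X$ and $y$ to $E$.

Let $W$ be the representation of $G\times U(1)$ on $V$ given by $(g,z)v=z^{-1}gv$. Its unit sphere $S(W)$ is a single orbit. The stabilizer $\{(g,z):gv=zv\}$ of a unit vector $v$ in the chosen line projects isomorphically onto $H$. This gives an affine map $i\colon E_H\to X\times E$, and $q=p\circ i$ is the affine map induced by $H\subset G$.

Dualize $S(W)_+\to S^0\to S^W$ and apply $\Phi_{G\times U(1)}$. The result is a cofibre sequence
$$J\to\mathcal O\to i_*\mathcal O,\qquad J=\Phi_{G\times U(1)}(S^{-W}),$$
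in which $J$ is invertible. Put
$$N=y^*\mathcal O((n+1)e),\qquad P=\Gamma\big(E,\mathcal O((n+1)e)\big).$$
By Lemma 2(a), $P$ is a locally free $R$-module of rank $n+1$. Tensor the cofibre sequence with $N$ and apply $p_*$. Base change and the projection formula give a cofibre sequence on $X$,
$$L\longrightarrow\mathcal O_X\otimes_RP\longrightarrow C,\qquad L=p_*(J\otimes N),\quad C=q_*i^*N. \tag{1}$$
The first two terms are dualizable by Lemma 2(b), and hence so is $C$.

**Step 2: $L$ is invertible.** Let $T\subset G$ be a maximal torus. The weights of $V$ induce maps $x_1,\dots,x_n\colon E_T\to E$.

For the standard character $\lambda$ of $U(1)$, the sequence $U(1)_+\to S^0\to S^\lambda$ gives $\Phi_{U(1)}(S^{-\lambda})=\mathcal O(-e)$. The restriction of $W$ to $T\times U(1)$ is a sum of $n$ characters, which induce the maps $x_k-y\colon E_T\times E\to E$. By (C2), the pullback of $J\otimes N$ to $E_T\times E$ is therefore the line bundle
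$$y^*\mathcal O((n+1)e)\otimes\bigotimes_{k=1}^n(x_k-y)^*\mathcal O(-e).$$
On each fibre over $E_T$, its $\pi_0$ has degree $(n+1)-n=1$.

Apply base change and Lemma 2(a) over the affine opens of $E_T$. This shows that $\tau^*L$ is a line bundle. So the evaluation map $L\otimes L^\vee\to\mathcal O_X$ becomes an equivalence after applying $\tau^*$. By Lemma 3, it is an equivalence.

**Step 3: comparing ranks.** The evaluation map of a locally free $R$-module of positive finite rank is surjective on $\pi_0$, so it has a section. Let $Q$ be the fibre of the evaluation $P\otimes_RP^\vee\to R$. It is locally free of rank $(n+1)^2-1>0$. Hence $R$ is a retract of $Q\otimes_RQ^\vee$.

Let $\mathcal D$ be the homotopy category of dualizable sheaves on $X$. Let $\mathcal I\subset\mathcal D$ consist of those $K$ for which $\Gamma(X,K\otimes-)$ preserves colimits. This is a thick tensor ideal. It contains $C$ by the inductive hypothesis, because
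$$\Gamma(X,C\otimes F)\simeq\Gamma(E_H,i^*N\otimes q^*F).$$

In the tensor triangulated Verdier quotient $\mathcal D/\mathcal I$, sequence (1) identifies $\mathcal O_X\otimes_RP$ with the invertible object $L$. Its evaluation map is therefore an isomorphism in the quotient, which means that $\mathcal O_X\otimes_RQ\in\mathcal I$. Since $\mathcal O_X$ is a retract of $\mathcal O_X\otimes_RQ\otimes_RQ^\vee$, it also lies in $\mathcal I$. This is the assertion. ∎

## 6. Proof of the theorems

Fix a classical group $G$. By (F1), Theorem B follows once $\Psi^M$ satisfies $(*)$.

### Affine base

Let $M=\operatorname{Spec}R$. The source of $\Phi^M$ is $\mathrm{Mod}_R(\mathrm{Sp}_G)$, where $R$ is made a $G$-ring spectrum by inflation. This category is generated by the compact dualizable objects $R\otimes\Sigma^\infty_+G/H$.

The functor $\Phi^M$ takes these generators to dualizable sheaves, which are compact by Proposition 4. So $\Psi^M$ preserves colimits. The projection map is an equivalence when $Y$ is one of the generators. Both of its sides preserve colimits in $Y$, so it is an equivalence for all $Y$.

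The underlying $G$-spectrum of $\Psi^MF$ is $\underline\Gamma_GF$. For a closed subgroup $H$, with induced map $i\colon E_H\to E_G$, duality, (C2) and (F2) give
$$(\underline\Gamma_GF)^H\simeq\mathrm{map}\big(\Phi_G(\Sigma^\infty_+G/H),F\big)\simeq\Gamma(E_G,i_*\mathcal O\otimes F)\simeq\Gamma(E_H,i^*F).$$
Suppose $\Psi^MF=0$. Choose a maximal torus $T\cong U(1)^r$, and let $H$ run through its coordinate subtori $U(1)^I$. Then $\tau^*F\in\mathrm{QCoh}(E^r)$ satisfies the hypothesis of Lemma 1, so $\tau^*F=0$. Lemma 3 gives $F=0$. Thus $\Psi^M$ is conservative, and $(*)$ holds.

### Arbitrary base

Write $M=\operatorname{colim}_\alpha M_\alpha$ with each $M_\alpha$ affine. Colimits of stacks are universal, and $\mathrm{Sp}_G$ is compactly generated, hence dualizable as a presentable stable $\infty$-category. Therefore
$$\mathrm{QCoh}(E_G)\simeq\lim_\alpha\mathrm{QCoh}(E_G\times_MM_\alpha),$$
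$$\mathrm{QCoh}(M)\otimes\mathrm{Sp}_G\simeq\lim_\alpha\big(\mathrm{QCoh}(M_\alpha)\otimes\mathrm{Sp}_G\big).$$
The functor $\Phi^M$ is the limit of the linearizations of the composites
$$\mathrm{Sp}_G\to\mathrm{QCoh}(E_G)\to\mathrm{QCoh}(E_G\times_MM_\alpha).$$
By (C1) and (C2), these linearizations are the functors $\Phi^{M_\alpha}$.

Consider a transition map $f\colon M_\beta=\operatorname{Spec}R'\to M_\alpha=\operatorname{Spec}R$, and let $g$ be its base change to $E_G$. After restricting scalars to $R$, the Beck–Chevalley map $f^*\Psi^{M_\alpha}F\to\Psi^{M_\beta}g^*F$ is the projection map
$$R'\otimes_R\Psi^{M_\alpha}F\to\Psi^{M_\alpha}(R'\otimes_RF).$$
It is an equivalence by the affine case. So the right adjoints commute with the transition functors, and $\Psi^M$ is computed termwise by the $\Psi^{M_\alpha}$ [HA, 4.7.4.18]. In both limits, colimits and tensor products are computed termwise, and equivalences are detected termwise. Hence $\Psi^M$ inherits $(*)$. This proves Theorem B. ∎

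### The universal curve

Let $M=M^{\mathrm{or}}_{\mathrm{Ell}}$. By (F4),
$$\mathrm{QCoh}(M)\otimes\mathrm{Sp}_G\simeq\mathrm{Mod}_{\mathrm{TMF}}(\mathrm{Sp}_G).$$
The composite of $\Psi^M$ with the forgetful functor to $\mathrm{Sp}_G$ is $\underline\Gamma_G$. In particular, $\Psi^M(\mathcal O)$ is $\mathrm{TMF}_G$ regarded as a $\mathrm{TMF}$-algebra. Theorem B now gives
$$\mathrm{QCoh}(E_G)\simeq\mathrm{Mod}_{\mathrm{TMF}_G}\big(\mathrm{Mod}_{\mathrm{TMF}}(\mathrm{Sp}_G)\big)\simeq\mathrm{Mod}_{\mathrm{TMF}_G}(\mathrm{Sp}_G),$$
and the composite is induced by $\underline\Gamma_G$. This proves Theorem A. ∎
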